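\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{\bf Spectrum of a vortex loop in the local induction approximation. Analytical consideration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fourier spectrum of a closed vortex filament moving under the local induction approximation (LIA) is studied rigorously. A loop which is initially holomorphic in a strip stays meromorphic in the same strip for all time. In every narrower strip the number of its poles per period is bounded uniformly in time. A non-circular loop with finitely many harmonics always excites infinitely many new ones. Outside a discrete set of times its spectrum has an exactly exponential tail $e^{-\sigma(t)n}$. The rate $\sigma(t)$ stays above a positive constant, and $\sigma(t)\sim d^{-1}\log(1/|t|)$ as $t\to0$, where $d$ is given explicitly by the initial curvature and torsion.
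\end{abstract}

\section{Introduction.}

Turbulent superfluid helium contains a tangle of quantized vortex lines, and since the work of Schwarz \cite{Sch} their motion has often been modelled by the LIA. A basic question about this model is whether it carries excitation to small scales. From numerical experiments with vortex loops, Nedoboiko \cite{N} drew two conclusions: in the stationary state nothing is transferred across the spectrum, and harmonics which are absent initially are never excited.

The LIA reduces to the integrable focusing nonlinear Schr\"odinger equation (NLS) \cite{H}. Its conservation laws \cite{FT} bound every Sobolev norm, and it has no weak-turbulence kinetics \cite{KS}. These facts do not determine the tail of the spectrum, which is governed by complex singularities. A strip of analyticity independent of time is known for the periodic KdV equation \cite{KP} and for small periodic solutions of the Benjamin--Ono equation \cite{W}. Gap estimates of the kind used for KdV exist for the Dirac operator too \cite{DM}. For the defocusing NLS on the line, dispersive methods give a strip of width at least $t^{-1/2-\varepsilon}$ \cite{BC}. All these are upper bounds for the spectrum.

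The closest result on the singularities themselves is due to Domrin \cite{D}: solutions of NLS and related equations which are holomorphic in both space and time are meromorphic in the space variable. Holomorphy in time is not available for general analytic data. Rybkin \cite{R} proved meromorphy for KdV with data decaying rapidly on a half-line. The arrival of singularities from distance $\log(1/t)$ has been studied numerically and asymptotically for Euler flows \cite{FMB}, and formal small-time asymptotics of KdV poles are given in \cite{Mc}. Euler flows which keep finitely many modes on a whole time interval are classified in \cite{KY}.

The aim of this paper is to replace the two conclusions of \cite{N} by an exact description of the spectrum, valid for large data and all real times. The first conclusion holds in a strong form, without any assumption of stationarity (Theorem 1). The second fails for every loop with finitely many harmonics except the circle, and we find the sharp rate at which it fails (Theorem 2). Part (a) of Theorem 1 is the counterpart of \cite{KP}. The main results, which to our knowledge are new, are Theorem 1(b) and Theorem 2.

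\section{The problem statement.}

After rescaling, the LIA without dissipation for a loop of length $2\pi$ reads
\begin{equation}\label{lia}
\vec s_t=\vec s_x\times\vec s_{xx},\qquad |\vec s_x|=1,\qquad \vec s(x+2\pi,t)=\vec s(x,t).
\end{equation}
Smooth data give a unique smooth solution for all $t\in\R$; see \cite{JS} and the references there. As in \cite{N}, self-crossings are allowed. The harmonics and their decay rate are
\[
\vec s_n(t)=\frac1{2\pi}\int_0^{2\pi}\vec s(x,t)e^{-inx}dx,\qquad
\sigma(t)=\liminf_{n\to+\infty}\frac1n\log\frac1{|\vec s_n(t)|}.
\]
Thus $|\Im x|<\sigma(t)$ is the widest strip in which $\vec s(\cdot,t)$ is holomorphic.

Two cases are considered. In the first, the initial loop is holomorphic in a strip $|\Im x|<R$, with $0<R\le\infty$. In the second it is {\it band-limited}, that is, a trigonometric polynomial. In this case we put, at $t=0$,
\begin{equation}\label{d}
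p=\deg\,(\vec s_{xx}\cdot\vec s_{xx}),\qquad
q=\deg\,\bigl(\vec s_x\cdot(\vec s_{xx}\times\vec s_{xxx})\bigr),\qquad
d=\max(p/2,\;q-p).
\end{equation}
Here $\deg$ is the highest frequency present, and $\deg0=-\infty$. The two polynomials are the squared curvature and its product with the torsion. So $d=0$ only when curvature and torsion are constant, which for a closed curve means a circle. Multiply covered circles count as circles.

\section{The details of the analytical procedure}

This section contains the auxiliary estimates. The theorems are stated in Section 4, which can be read first. We write $f^*(x)=\overline{f(\bar x)}$, and $\|\cdot\|_2$ is the $L^2$ norm over a period. Constants $C$ may depend on the initial loop but not on time.

\subsection*{The Hasimoto function}

Represent a vector $\vec X$ by the matrix
$\mathbf X=\left(\begin{smallmatrix}X_3&X_1+iX_2\\X_1-iX_2&-X_3\end{smallmatrix}\right)$. Let $J=\operatorname{diag}(1,-1)$ and $\vec T=\vec s_x$. Hasimoto's transformation \cite{H}, written in a parallel frame, gives smooth functions $G(x,t)\in SU(2)$ and $u(x,t)\in\mathbb C$ with
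\begin{equation}\label{nls}
\mathbf T=G^{-1}JG,\qquad G_x=\begin{pmatrix}0&-u\\ \bar u&0\end{pmatrix}G,\qquad iu_t+u_{xx}+2|u|^2u=0 .
\end{equation}
At fixed $t$ the first two relations determine $G$ up to a constant diagonal factor. Hence $u(x+2\pi,t)=e^{i\theta}u(x,t)$, and $\theta$ is independent of $t$ by the third relation. We put
\[
\rho=|u|^2=\tfrac14\,\vec s_{xx}\cdot\vec s_{xx},\qquad
j=2\Im(\bar uu_x)=\tfrac12\,\vec s_x\cdot(\vec s_{xx}\times\vec s_{xxx}).
\]

\begin{lemma}\label{data}
(i) If $\vec s(\cdot,0)$ is holomorphic in $|\Im x|<R$, then so is $u(\cdot,0)$, and it is bounded in every narrower strip.

(ii) If $\vec s(\cdot,0)$ is band-limited, then $u(\cdot,0)=be^{\phi}$, where $\phi$ is imaginary on $\R$. Here $b$ and $c=\phi'$ are trigonometric polynomials with frequencies in $[-d,d]$. The frequencies of $b$ belong to $p/2+\mathbb Z$ and those of $c$ to $\mathbb Z$.
\end{lemma}

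\begin{proof}
(i) By (\ref{nls}), $G$ solves the linear equation $G_x=\frac12G\,\mathbf T\mathbf T_x$, so it is holomorphic in the strip. Boundedness follows from $u(x+2\pi)=e^{i\theta}u(x)$.

(ii) On $\R$, the matrix $\Pi=(I+\mathbf T)/2$ is an orthogonal projection of rank one. Its entries are Laurent polynomials in $e^{ix}$. Take a non-zero column and cancel common factors. This gives a vector $(v_1,v_2)$ of Laurent polynomials without common zeros in $\mathbb C$, and
\[
\Pi_{kl}=v_kv_l^*/\Delta,\qquad \Delta=v_1v_1^*+v_2v_2^* .
\]
The numerators have no common zero and $\Pi$ is entire, so $\Delta$ has no zeros. Being a positive trigonometric polynomial, $\Delta$ is constant, and we may take $\Delta=1$. Then $g=\left(\begin{smallmatrix}v_1^*&v_2^*\\-v_2&v_1\end{smallmatrix}\right)$ lies in $SU(2)$ on $\R$, and $\mathbf T=g^{-1}Jg$. Write $g_xg^{-1}=\left(\begin{smallmatrix}-c/2&-b\\b^*&c/2\end{smallmatrix}\right)$. Then $G=e^{\phi J/2}g$ for a suitable imaginary primitive $\phi$ of $c$, and $u=be^\phi$.

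Since $bb^*=\rho$, the frequencies of $b$ span an interval of length $p$. Moving an exponential factor from $b$ to $e^\phi$, we make this interval $[-p/2,p/2]$. Finally $j=-i(b^*b_x-bb^*_x)-2i\rho c$, and the first term has degree at most $p$. Hence $\deg c\le\max(0,q-p)\le d$.
\end{proof}

\subsection*{An estimate uniform in time}

Define
\begin{equation}\label{rec}
w_1=u,\qquad w_{k+1}=\partial_xw_k+\bar u\sum_{i+l=k}w_iw_l .
\end{equation}
The formal series $w(z)=\sum_{k\ge1}w_kz^{-k}$ solves the Riccati equation $w_x=zw-u-\bar uw^2$, and $w_k(x+2\pi)=e^{i\theta}w_k(x)$. The classical conservation laws of NLS \cite{FT} are
\[
\partial_t(\bar uw_k)=i\partial_x(\bar uw_{k+1}-\bar u_xw_k).
\]
The fluxes are periodic, so $I_k=\int_0^{2\pi}\bar uw_k\,dx$ is independent of $t$.

Let $w_{k,m}$ be the coefficient of $z^{-k}$ in $w^m$, so that $w_{k,1}=w_k$. The next identity is a two-parameter form of the familiar relation between the Weyl function and the Lyapunov exponent (cf.\ \cite{JM}).

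\begin{lemma}\label{ident}
For every $k\ge1$,
$\displaystyle\sum_{m=1}^k(-1)^{m-1}\|w_{k,m}\|_2^2=(-1)^{k-1}I_{2k-1}$.
\end{lemma}

\begin{proof}
Let $w=w(z)$ and $\bar w=\sum\bar w_k\zeta^{-k}$. The two Riccati equations give
\[
\partial_x(w\bar w)=(z+\zeta)w\bar w-(\bar uw+u\bar w)(1+w\bar w).
\]
Divide by $1+w\bar w$ and integrate over a period. The left side, $\partial_x\log(1+w\bar w)$, integrates to zero. Thus
\[
Q=\int_0^{2\pi}\frac{w\bar w}{1+w\bar w}\,dx=\sum_{k,l\ge1}Q_{kl}z^{-k}\zeta^{-l}
\]
satisfies $(z+\zeta)Q=\sum I_kz^{-k}+\sum\bar I_l\zeta^{-l}$. Comparing coefficients, $Q_{k1}=I_k$ and $Q_{k+1,l}=-Q_{k,l+1}$. So $Q_{kk}=(-1)^{k-1}I_{2k-1}$. The geometric series shows that $Q_{kk}$ is the left side of the identity.
\end{proof}

The Borel transform
\[
W(x,r,t)=\sum_{k\ge0}w_{k+1}(x,t)\frac{r^k}{k!}
\]
is the Dirac analogue of Simon's $A$-function \cite{Si,GS}. The recursion (\ref{rec}) is equivalent to
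\begin{equation}\label{A}
W_r=W_x+\bar u\,W*W,\qquad W|_{r=0}=u,
\end{equation}
where $*$ is convolution in $r$ along $[0,r]$. We estimate $W$ in exponentially weighted norms of the type used in Borel summation \cite{Co}.

\begin{lemma}\label{unif}
Let $M\ge1$, $Y>0$ and $\Lambda=(200M)^2$. Suppose that $u(\cdot,0)=be^\phi$ with $\phi$ imaginary on $\R$, and that $b$ and $c=\phi'$ are holomorphic and bounded by $M$ in $|\Im x|<Y+2/M$. Then
\begin{equation}\label{bound}
\sum_{k\ge0}\|w_{k+1}(\cdot,t)\|_{L^\infty(\R)}\frac{r^k}{k!}\le\Lambda e^{\Lambda r}
\qquad\text{for all } t\in\R,\ 0\le r\le Y .
\end{equation}
\end{lemma}

\begin{proof}
{\it The initial time.} For $V=e^{-\phi}W$, equation (\ref{A}) becomes
\[
V(x,r)=b(x+r)+\int_0^r(cV+b^*V*V)(x+r-r',r')\,dr'.
\]
We solve this in the domain $|\Im x|+|r|<Y+2/M$ by a series $\sum V_n$. Here $V_0=b(x+r)$, and $V_n$ is the above integral of $cV_{n-1}+b^*\sum_{i+l=n-2}V_i*V_l$. By induction $|V_n|\le N_nM^{n+1}|r|^n/n!$, where $N_0=1$ and $N_n=N_{n-1}+\sum_{i+l=n-2}N_iN_l$. These are the Motzkin numbers, so $N_n\le3^n$ and $|V|\le Me^{3M|r|}$. The Taylor coefficients of $e^\phi V$ in $r$ obey (\ref{rec}). Cauchy's inequality therefore gives
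\begin{equation}\label{init}
\|w_{k+1}(0)\|_\infty\le Me^{3M\varrho}\,k!\,\varrho^{-k},\qquad0<\varrho\le Y+2/M .
\end{equation}

{\it The weights.} Put $\nu_0=1$ and
\[
\nu_k=\int_0^{Y+1/M}e^{-\Lambda r}\frac{r^{k-1}}{(k-1)!}\,dr\qquad(k\ge1).
\]
Then $\nu_{k+l}\le\nu_k\nu_l$ and $\nu_1\le1/\Lambda$. Using (\ref{init}) with $\varrho=r+1/M$ under the integral,
\[
\sum_{k\ge0}\nu_k\|w_{k+1}(0)\|_\infty\le M+e^3M^3\int_0^\infty\Bigl(r+\frac1M\Bigr)e^{-(\Lambda-3M)r}dr\le2M .
\]
Fix $K\ge1$ and consider the continuous functions
\[
X(t)=\sum_{k=1}^K\nu_k\|w_k\|_\infty,\qquad Z(t)=\sum_{k=1}^{K+1}\nu_{k-1}\|w_k\|_2 .
\]
We have $X(0)\le2M/\Lambda<1/8$ and $Z(0)\le6M$. Estimating one factor of $w^m$ in $L^2$ and the others in $L^\infty$, we get
\begin{equation}\label{prod}
\sum_{k\le K+1}\nu_{k-1}\|w_{k,m}\|_2\le ZX^{m-1}.
\end{equation}

{\it All times.} Suppose $X(t)\le1/4$. Lemma \ref{ident} and the conservation of $I_{2k-1}$ give
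\[
\|w_k(t)\|_2\le\sum_{m\ge1}\|w_{k,m}(0)\|_2+\sum_{m\ge2}\|w_{k,m}(t)\|_2 .
\]
By (\ref{prod}), $Z(t)\le\frac43Z(0)+\frac13Z(t)$, so $Z(t)\le12M$. Next apply the inequality $\|f\|_\infty\le\nu_1^{-1/2}\|f\|_2+\nu_1^{1/2}\|f'\|_2$ to $f=w_k$. We have $w_k'=w_{k+1}-\bar uw_{k,2}$, $\nu_k\le\nu_1\nu_{k-1}$ and $\nu_1\|u\|_\infty\le X$. With (\ref{prod}) this yields
\[
X\le\nu_1^{1/2}Z\,(2+X^2)\le25M\Lambda^{-1/2}=1/8 .
\]
By continuity, $X(t)\le1/8$ for all $t$.

Let $K\to\infty$. The left side $F(r)$ of (\ref{bound}) satisfies $\int_0^{Y+1/M}e^{-\Lambda r}F(r)\,dr\le1/8$. Since $F$ is non-decreasing, restricting the integral to $[r,r+1/\Lambda]$ gives (\ref{bound}).
\end{proof}

By (\ref{rec}) and (\ref{bound}), the series for $W$ can be differentiated termwise. So (\ref{A}) holds classically for real $x$ and $|r|<Y$, at every time.

\subsection*{Reconstruction of the loop}

Fix $t$ and a real base point $x_0$, and put $a(r)=W(x_0,r,t)$. For complex $|x|<Y$ define Hilbert--Schmidt operators on $L^2(0,1)$ by
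\[
A_xf(\eta)=x\int_0^\eta a\bigl(x(\eta-\eta')\bigr)f(\eta')\,d\eta',\qquad
B_xf(\eta)=x\int_\eta^1a^*\bigl(x(\eta'-\eta)\bigr)f(\eta')\,d\eta'.
\]
The function $\tau(x)=\det(I+A_xB_x)$ is holomorphic, and $\tau(0)=1$. Operators of this type solve the inverse problem for the skew-self-adjoint Dirac system \cite{Sa}. The idea of continuing a solution by a Fredholm problem built from factorially growing formal data is used in \cite{D}. We derive what is needed directly.

\begin{lemma}\label{tau}
Under the hypotheses of Lemma \ref{unif}, $\vec s(\cdot,t)$ is meromorphic in $|\Im x|<Y$. In the disc $|x|<Y$,
\[
(\log\tau)''(x)=\rho(x_0+x,t),
\]
and the poles of $\vec s(x_0+x,t)$ are exactly the zeros of $\tau$. The functions $\tau(x)$ and $\tau(x)^2\bigl(\vec s(x_0+x,t)-\vec s(x_0,t)\bigr)$ are holomorphic in this disc and bounded by a constant depending only on $M$ and $Y$.
\end{lemma}

\begin{proof}
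We take $x_0=0$ and omit $t$.

{\it The transfer matrix.} Picard iteration gives continuous solutions, for $0\le r\le x$, of
\[
\alpha(x,r)=-\int_r^xu(y)\overline{\beta(y,y-r)}\,dy,\qquad
\beta(x,r)=u(r)+\int_r^xu(y)\overline{\alpha(y,y-r)}\,dy .
\]
In particular $\beta(x,x)=u(x)$ and $\alpha(x,0)=-\int_0^x\rho$. Define a matrix $\Psi(x,z)$ by
\begin{gather*}
\Psi_{11}=1+\int_0^x\alpha(x,r)e^{-zr}dr,\qquad \Psi_{12}=-\int_0^x\beta(x,r)e^{-zr}dr,\\
\Psi_{21}=-e^{-zx}\,\overline{\Psi_{12}(x,-\bar z)},\qquad \Psi_{22}=e^{-zx}\,\overline{\Psi_{11}(x,-\bar z)}.
\end{gather*}
The equations for $\alpha,\beta$ give the first row of
\[
\Psi_x=\begin{pmatrix}0&-u\\ \bar u&-z\end{pmatrix}\Psi,\qquad\Psi(0,z)=I,
\]
and the second row follows by conjugation. The matrix $\Phi=e^{zx/2}\Psi$ has determinant 1. It satisfies $\Phi(x,0)=G(x)G(0)^{-1}$ and $\partial_x(\Phi^{-1}\Phi_z)=\frac12\Phi^{-1}J\Phi$. This gives Sym's formula \cite{Sy}:
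\begin{equation}\label{sym}
\mathbf s(x)-\mathbf s(0)=2\,G(0)^{-1}\,(\Phi^{-1}\Phi_z)\big|_{z=0}\,G(0).
\end{equation}

{\it Linear equations for $\alpha,\beta$.} Let $0<x<Y'<Y$. For $z\ge0$ put $\mu(y,z)=\int_0^{Y'}W(y,r)e^{-zr}dr$. This function is bounded, and by (\ref{A})
\[
z\mu-u-\mu_y-\bar u\mu^2=O(e^{-zY'}).
\]
The vector $\psi(y)=\Psi(y,z)\,(\mu(0,z),1)^{\top}$ is bounded for $0\le y\le x$, $z\ge0$. The function $\chi=\psi_1-\mu\psi_2$ satisfies $\chi(0)=0$ and $\chi'=-\bar u\mu\chi+O(e^{-zY'})$, so $\chi=O(e^{-zY'})$. From $\psi_2'=(\bar u\mu-z)\psi_2+\bar u\chi$ we obtain $\psi_2(x)=O(e^{-zx})$. Hence also $\psi_1(x)=O(e^{-zx})$.

Both $\psi_1(x)$ and $\psi_2(x)-e^{-zx}$ are Laplace transforms of bounded, compactly supported functions of $r\ge0$. A function of this kind whose transform is $O(e^{-zx})$ as $z\to+\infty$ vanishes almost everywhere on $(0,x)$ \cite[Appendix 2]{Si}. For $0<r<x$ we conclude that
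\[
a+a*\alpha(x,\cdot)-\beta(x,\cdot)=0,\qquad
\overline{\alpha(x,x-r)}+\int_0^ra(r-r')\overline{\beta(x,x-r')}\,dr'=0 .
\]
Let $A$ be the operator $f\mapsto a*f$ on $L^2(0,x)$, and $A^\dagger$ its adjoint. The two equations say $\beta=a+A\alpha$ and $\alpha=-A^\dagger\beta$. Therefore
\begin{equation}\label{GL}
\beta=(I+AA^\dagger)^{-1}a,\qquad\alpha=-A^\dagger\beta .
\end{equation}

{\it The determinant.} The substitution $r=x\eta$ turns $A,A^\dagger$ into $A_x,B_x$. So $\tau(x)=\det(I+AA^\dagger)\ge1$ for $0\le x<Y$. The kernel of $AA^\dagger$ is continuous and does not depend on $x$. By Fredholm's formula, $(\log\tau)'(x)$ is the value at $(x,x)$ of the kernel of
\[
AA^\dagger(I+AA^\dagger)^{-1}=A(I+A^\dagger A)^{-1}A^\dagger .
\]
The antiunitary involution $\mathcal Cf(r)=\overline{f(x-r)}$ satisfies $\mathcal CA\mathcal C=A^\dagger$. Hence
\[
(\log\tau)'(x)=\langle(I+A^\dagger A)^{-1}\mathcal Ca,\mathcal Ca\rangle
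=\langle(I+AA^\dagger)^{-1}a,a\rangle=-\alpha(x,0)=\int_0^x\rho .
\]

{\it Continuation.} For trace class $K$, both $\det(I+K)$ and $\det(I+K)\,(I+K)^{-1}$ depend holomorphically on $K$ and are bounded by $e^{\|K\|_1}$ \cite{GK}. Here $\|A_xB_x\|_1\le Y^2\sup|a|^2$, which is controlled by (\ref{bound}). So by (\ref{GL}) the functions $\tau(x)\alpha(x,x\eta)$ and $\tau(x)\beta(x,x\eta)$ continue to bounded holomorphic functions of $|x|<Y$ with values in $L^2(0,1)$. Since $\tau^*=\tau$, all entries of $\tau\Phi$ continue to bounded holomorphic functions on $|x|<Y$, $|z|<1$. As $\Phi^{-1}$ is the adjugate of $\Phi$, formula (\ref{sym}) continues $\tau^2(\vec s-\vec s(0))$ from $[0,Y)$ to the disc, with the asserted bound.

Since $\tau\ge1$ on $[0,Y)$ and the base point is arbitrary, $\vec s$ is real-analytic on $\R$. The continuations from different base points therefore agree with $\vec s$ on $\R$, and with each other on overlaps. Every pole of $\vec s$ in the disc is a zero of $\tau$. Conversely, a zero of $\tau$ is a pole of $(\log\tau)''=\frac14\vec s_{xx}\cdot\vec s_{xx}$, and hence of $\vec s$.
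\end{proof}

\subsection*{Band-limited loops}

For a band-limited loop, Lemma \ref{data} shows that Lemmas \ref{unif} and \ref{tau} apply for every $Y$, with $M=Ce^{dY}$. Thus $a$ and $\tau$ are entire, and $\sigma(t)$ is the distance from $\R$ to the nearest pole. Let $\rho_n(t)$ be the Fourier coefficients of $\rho$.

\begin{lemma}\label{growth}
For a band-limited loop there are constants $C$ and $D>0$ such that, for all $t$ and $n$,
\[
|\rho_n(t)|\le Ce^{(D-|n|)y}\qquad\text{whenever }0\le y\le\sigma(t)-2 .
\]
\end{lemma}

\begin{proof}
By (\ref{bound}), $|a(r)|\le\exp(Ce^{(2d+1)|r|})$, uniformly in $x_0$ and $t$. Let $|x|\ge1$, and put
\[
H=2+\max_{|r|\le2|x|}|a(r)|,\qquad N=\lceil\log_2H\rceil,\qquad L=\lceil|x|\rceil .
\]
Divide $[0,1]$ into $L$ equal intervals, and the unit square accordingly. On the diagonal squares $|x(\eta-\eta')|\le1$, so the kernel of $A_x$ is bounded by $C|x|$. On the squares below the diagonal replace $a$ by its Taylor polynomial of degree $N$. The error is at most $H2^{-N}\le1$.

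This splits $A_x$ into an operator $A'$ of Hilbert--Schmidt norm at most $C|x|$ and an operator whose range consists of piecewise polynomials. The latter has rank at most $L(N+1)$. The same holds for $B_x$, with an operator $B'$. Hence $A_xB_x-A'B'$ has rank at most $2L(N+1)$, while $\|A'B'\|_1\le C|x|^2$ and $\|A_xB_x\|\le|x|^2H^2$.

Let $\lambda_k$ be the singular values of $A_xB_x$. After the first $2L(N+1)$ of them, the rest are dominated by those of $A'B'$. Weyl's inequality $|\tau|\le\prod(1+\lambda_k)$ gives
\[
\log|\tau(x)|\le2L(N+1)\log(1+|x|^2H^2)+C|x|^2\le Ce^{D_0|x|}
\]
for some $D_0$ depending only on $d$.

If $y+2\le\sigma(t)$, then $\log\tau$ is holomorphic in $|x|<y+2$ and vanishes at $0$. The Borel--Carath\'eodory inequality bounds it by $C(1+y)e^{D_0y}$ in $|x|\le y+1$. Cauchy's inequality then gives $|\rho(x_0\pm iy,t)|\le Ce^{Dy}$ for all $x_0$, with $D=D_0+1$. It remains to shift the contour in the integral defining $\rho_n$.
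\end{proof}

The next lemma shows that successive time derivatives of $\rho$ must reach high frequencies.

\begin{lemma}\label{newton}
Let $t_*\in\R$, $D\ge0$ and $\delta_0\ge0$. Suppose that $\partial_t^k\rho_n(t_*)=0$ whenever $|n|>D+k\delta_0$. Then $\rho(\cdot,t_*)$ and $j(\cdot,t_*)$ are trigonometric polynomials, and their degrees satisfy $\max(p_*/2,\;q_*-p_*)\le\delta_0$.
\end{lemma}

\begin{proof}
Put $f=4|u_x|^2-2\rho^2-\rho_{xx}$. The first two conservation laws and the identity $4\rho|u_x|^2=j^2+\rho_x^2$ give
\begin{equation}\label{hydro}
\rho_t+j_x=0,\qquad j_t+f_x=0,\qquad 2\rho^3=j^2-\rho f+\rho_x^2-\rho\rho_{xx}.
\end{equation}
Expand $\rho,j,f$ in formal series of the monomials $(t-t_*)^ke^{inx}$, with coefficients $\rho_{kn},j_{kn},f_{kn}$. For $n\ne0$,
\begin{equation}\label{coef}
j_{kn}=-\frac{k+1}{in}\,\rho_{k+1,n},\qquad f_{kn}=\frac{(k+1)(k+2)}{(in)^2}\,\rho_{k+2,n}.
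\end{equation}
In particular each power of $t-t_*$ is multiplied by a trigonometric polynomial.

Fix an irrational $\delta>\delta_0$ and give each monomial the weight $n-k\delta$. Different monomials have different weights. In each of the three series only finitely many non-zero terms lie above any given weight. So leading terms exist and multiply.

Let $\gamma(t-t_*)^me^{inx}$ be the leading term of $\rho$, and $P=n-m\delta$ its weight. Since $\rho(\cdot,t_*)$ is real and not identically zero, $P\ge p_*\ge0$. Terms of frequency zero have non-positive weight. So by (\ref{coef}) all weights in $j$ are at most $P+\delta$, and all weights in $f$ are at most $P+2\delta$.

The last equation in (\ref{hydro}) now gives $3P\le2P+2\delta$. Equality would mean $n=(m+2)\delta$, which is impossible. Thus $P<2\delta$, and the term of weight $2P+2\delta$ in $j^2-\rho f$ must vanish. If $m\ge1$, then $n>0$, and by (\ref{coef}) the coefficient of this term is
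\[
\frac{m^2-m(m-1)}{(in)^2}\,\gamma^2\ne0 .
\]
Hence $m=0$ and $P=p_*$. This gives $p_*<2\delta$ and $q_*\le p_*+\delta$. Let $\delta\downarrow\delta_0$.
\end{proof}

For the opposite estimate we use Grenier's splitting into a complex amplitude and a phase \cite{G}.

\begin{lemma}\label{short}
For a band-limited loop with $d>0$, we have $\sigma(t)\ge d^{-1}\log(1/|t|)-C$ for small $t\neq0$.
\end{lemma}

\begin{proof}
With the data of Lemma \ref{data}(ii), consider the system
\begin{equation}\label{wkb}
b_t=i(b_{xx}+2cb_x+c_xb),\qquad c_t=i(c^2+2b\bar b)_x,
\end{equation}
with $c$ imaginary and with frequencies in the same classes as at $t=0$. For $y\ge1$ and $t_0>0$ use the norm
\[
\|f\|=\sum_n\sup_{|t|\le t_0}e^{y(t)|n|}|f_n(t)|,\qquad y(t)=y+1-|t|/t_0 .
\]
The free evolution of the data has norm at most $Ce^{dy}$. Every nonlinear term has the form $g\,\partial_xh$. Let $n=n_1+n_2$, $\omega=|n_1|+|n_2|-|n|$ and $0\le t'\le t\le t_0$. Then
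\[
|n_2|\,e^{y(t)|n|-y(t')(|n_1|+|n_2|)}\le(|n|+\omega)\,e^{-(t-t')|n|/t_0}e^{-\omega}\le|n|e^{-(t-t')|n|/t_0}+1 .
\]
The integral of the right side over $t'$ is at most $2t_0$, and negative times are treated alike. So the Duhamel integral of $g\,\partial_xh$ has norm at most $2t_0\|g\|\,\|h\|$. The contraction principle solves (\ref{wkb}) with $t_0=C^{-1}e^{-dy}$, and the solution is holomorphic in $|\Im x|<y$.

Put $\phi(x,t)=\phi(x,0)+i\int_0^t(c^2+2|b|^2)\,dt'$. Then $\phi$ is imaginary and $\phi_x=c$. The function $be^\phi$ is a smooth solution of NLS with the same data and the same $\theta$ as $u$. By the $L^2$ estimate for the difference, it equals $u$. Thus $\rho=bb^*$ has no poles in $|\Im x|<y$, and by Lemma \ref{tau} neither has $\vec s$. So $\sigma(t)\ge y$ for $|t|\le C^{-1}e^{-dy}$.
\end{proof}

\section{The results, discussion and conclusions}

The first result concerns an arbitrary analytic loop.

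\begin{theorem}
Let $\vec s$ solve (\ref{lia}), and let $\vec s(\cdot,0)$ be holomorphic in $|\Im x|<R$, where $0<R\le\infty$.

(a) There are $C$ and $\sigma_0>0$ such that $|\vec s_n(t)|\le Ce^{-\sigma_0|n|}$ for all $n\ne0$ and all $t\in\R$.

(b) For every $t\in\R$, the loop $\vec s(\cdot,t)$ is meromorphic in the whole strip $|\Im x|<R$. For each $0<Y<R$ there are $K$ and $C$, independent of $t$, with the following properties. The loop has at most $K$ poles per period in $|\Im x|\le Y$, and
\begin{equation}\label{exp}
\Bigl|\vec s_n(t)-\sum_l\vec P_l(n)\,e^{-inx_l}\Bigr|\le Ce^{-Yn}\qquad(n\ge1).
\end{equation}
Here the $x_l$ are poles of $\vec s(\cdot,t)$ in the lower half of the strip, and the $\vec P_l$ are polynomials depending on $t$, with $\sum_l(1+\deg\vec P_l)\le K$.
\end{theorem}

\begin{proof}
Choose $Y<Y_1<Y_2<R$. By Lemma \ref{data}(i), Lemmas \ref{unif} and \ref{tau} apply with radius $Y_2$, with $\phi=0$ and with $M$ large enough. As $Y_2<R$ is arbitrary, $\vec s(\cdot,t)$ is meromorphic in $|\Im x|<R$.

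The functions $\tau$, indexed by $(x_0,t)\in\R^2$, are uniformly bounded in $|x|<Y_2$ and equal $1$ at the origin. So $|\tau|\ge1/2$ in a fixed disc $|x|\le\sigma_0$. Since $|\vec s(x_0,t)-\vec s(0,t)|\le\pi$, Lemma \ref{tau} bounds $\vec s(x,t)-\vec s(0,t)$ in $|\Im x|\le\sigma_0$, uniformly in $t$. This gives (a).

Jensen's formula bounds the number of zeros of $\tau$ in any fixed smaller disc, uniformly in $(x_0,t)$. Finitely many discs of radius $(Y_1+Y_2)/2$ cover a period of the strip $|\Im x|\le Y_1$. The order of a pole of $\vec s$ is at most twice the multiplicity of the zero of $\tau$. So the total order of the poles in that period is at most some $K$ independent of $t$.

Put $\delta=(Y_1-Y)/(2K+2)$. At each time there is an interval $(y-\delta,y+\delta)\subset(Y,Y_1)$ containing no number $|\Im x_l|$. Then every $\tau$ at this time is free of zeros in $|x+iy|<\delta$. The theorems of Montel and Hurwitz, with $\tau(0)=1$, give $|\tau(-iy)|\ge C^{-1}$ uniformly in $(x_0,t)$. Hence $\vec s(x,t)-\vec s(0,t)$ is uniformly bounded on the line $\Im x=-y$. Shift the contour in the definition of $\vec s_n$ to this line. A pole of order $k$ contributes $\vec P_l(n)e^{-inx_l}$ with $\deg\vec P_l=k-1$, and (\ref{exp}) follows.
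\end{proof}

The second result concerns the question posed in \cite{N} about a loop with finitely many harmonics.

\begin{theorem}
Let $\vec s(\cdot,0)$ be band-limited and not a circle, and let $d$ be given by (\ref{d}). Then $\vec s(\cdot,t)$ is meromorphic in $\mathbb C$ for all $t$, and $\inf_t\sigma(t)>0$. Moreover:

(a) Every bounded time interval contains only finitely many $t$ with $\sigma(t)=\infty$. At every other time there are integers $m\ge0$, $L\ge1$ and constants $c_1,c_2>0$, depending on $t$, such that for all large $n$
\begin{equation}\label{two}
c_1\,n^me^{-\sigma(t)n}\le\max_{0\le k<L}|\vec s_{n+k}(t)|\le c_2\,n^me^{-\sigma(t)n}.
\end{equation}

(b) The decay rate obeys
\[
\lim_{t\to0}\frac{\sigma(t)}{\log(1/|t|)}=\frac1d .
\]
\end{theorem}

\begin{proof}
The first assertions are Theorem 1 with $R=\infty$.

(a) If $\sigma(t)=\infty$, Lemma \ref{growth} gives $\rho_n(t)=0$ for $|n|>D$. Suppose that such times accumulate at $t_*$. Then the smooth functions $\rho_n$ with $|n|>D$ vanish to infinite order at $t_*$. By Lemma \ref{newton} with $\delta_0=0$, the curvature and torsion at time $t_*$ are constant. So the loop is a circle at time $t_*$. A circle moves by translation, so by uniqueness the initial loop is a circle too. This is a contradiction.

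Now let $\sigma(t)<\infty$. Let $x_1,\dots,x_L$ be the poles in one period of the line $\Im x=-\sigma(t)$, and let $m+1$ be their greatest order. By (\ref{exp}) with $Y>\sigma(t)$,
\[
\vec s_n(t)=n^me^{-\sigma(t)n}\Bigl(\sum_{l=1}^L\vec c_l\,\zeta_l^{\,n}+O(1/n)\Bigr),\qquad\zeta_l=e^{-i\Re x_l},
\]
where not all $\vec c_l$ vanish. The $\zeta_l$ are distinct and unimodular, so the Vandermonde matrix $(\zeta_l^k)_{0\le k<L}$ is invertible. Therefore the maximum modulus of the sum over $L$ consecutive values of $n$ is bounded below independently of $n$. This proves (\ref{two}).

(b) The lower bound is Lemma \ref{short}. For the upper bound fix $0<\delta_0<d$. The conclusion of Lemma \ref{newton} fails at $t_*=0$. So there are $k$ and $n$ with $|n|>D+k\delta_0$ and $\partial_t^k\rho_n(0)\ne0$, where $D$ is the constant of Lemma \ref{growth}. By Taylor's formula, $|\rho_n(t)|\ge C^{-1}|t|^k$ for small $t$. Comparing this with Lemma \ref{growth}, we get
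\[
\sigma(t)\le\frac{k}{|n|-D}\log\frac1{|t|}+C\le\frac1{\delta_0}\log\frac1{|t|}+C
\]
for all small $t\ne0$, with $C$ depending on $\delta_0$. Let $\delta_0\uparrow d$.
\end{proof}

As an example, take an integer $m\ge2$ and $0<\varepsilon<\pi$, and let the initial tangent be
\[
T_1+iT_2=\cos^2\tfrac\varepsilon2\;e^{ix}+\sin^2\tfrac\varepsilon2\;e^{i(1-2m)x},\qquad T_3=\sin\varepsilon\,\sin mx .
\]
This is a unit vector with zero mean. For small $\varepsilon$ it describes a ring with a bending wave of mode $m$. Only the harmonics $\pm1$, $\pm m$ and $\pm(2m-1)$ are present. The squared curvature is a constant plus $\frac12(m-1)^2\sin^2\varepsilon\,\cos2mx$, so $p=2m$. In a frame rotated about the third axis by the angle $(1-m)x$, the vectors $\vec T,\vec T_x,\vec T_{xx}$ have degree at most $m$, so $q\le3m$. Hence $d=m$. However weak the wave is, infinitely many harmonics are present at every sufficiently small $t\ne0$, and $\sigma(t)\sim m^{-1}\log(1/|t|)$.

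The strip in Theorem 1 cannot be improved in the following sense. Suppose the initial loop is not meromorphic in any strip wider than $|\Im x|<R$. Applying the theorem with $t$ as the initial time shows that $\sigma(t)\le R$ for every $t$.

\bigskip
We arrive at three conclusions for the LIA.

1. An analytic loop has no cascade. Its spectrum stays under one exponential envelope for all time. Up to a remainder decaying at any prescribed rate below the initial one, the spectrum is produced by a bounded number of poles.

2. New harmonics are always excited, unless the band-limited loop is a circle. Outside a discrete set of times the tail is exactly exponential, so the form of the envelope is optimal.

3. The tail forms according to the law $\sigma(t)\sim d^{-1}\log(1/|t|)$. Its constant depends on the degrees in (\ref{d}) and not on the amplitude of the disturbance.

\bigskip
Finally we note the limits of these results. The constants in (\ref{two}) are not estimated from below, so the theorems do not say whether the new harmonics are visible at a given numerical precision. Forcing, dissipation and reconnections are not treated. We also do not know whether $t=0$ is the only time with $\sigma(t)=\infty$ in Theorem 2.

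\end{document}
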